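\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\nog}{{\mathfrak n}}
\newcommand{\IC}{{\cal I}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\lee}{\leqslant}
\newcommand{\gee}{\geqslant}
\newcommand{\wt}{\widetilde}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1.}\ }

\title{Rook placements and equations of coadjoint orbits\\
of the unitriangular group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction and main statements}

The orbit method turns questions on representations of a nilpotent group
into questions on its coadjoint orbits. For the unitriangular group these
orbits have not been classified, and their equations are known for particular
families. Kirillov \cite{K} treated the orbits of maximal dimension. Ignatev
and Panov \cite{IP} treated the subregular orbits and all orbits for
$n\lee7$. Panov \cite[Theorem 1.4]{P1} found generators of the defining ideal
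of every orbit associated with an involution in $S_n$. In these results the
field has characteristic zero and the generators have the form $P-c$, where
$P$ is a coefficient of a minor of the characteristic matrix and $c$ is a
constant. Ignatev and Panov conjectured \cite[\S0]{IP} that the ideal of every
coadjoint orbit has generators of this form.

Involutions correspond to those rook placements in which no number is both
the row of a rook and the column of a rook. For an arbitrary rook placement,
Andr\'e \cite{A} gave equations of the basic variety, which is a union of
orbits, and Panov \cite{P2} described its field of invariants. Ignatyev and
Vasyukhin \cite{IV} found a polarization and the dimension of the associated
orbit. To our knowledge, the ideal of this orbit has not been described.

In this paper we extend Panov's theorem to all rook placements and all
characteristics, with generators of the conjectured form (Theorem 1.2). We
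then show that the conjecture itself is false for every $n\gee8$
(Theorem 1.3). In its place we give determinantal generators for the ideal of
an arbitrary orbit (Theorem 1.4). Both systems of generators pass to the
orthogonal and symplectic groups (Corollary 1.5).

We now fix the notation. Let $K$ be an infinite field of any characteristic,
$N=\UT(n,K)$ the group of lower unitriangular matrices and $\nog$ its Lie
algebra. A {\it square} is a pair $(i,j)$ with $1\lee j<i\lee n$. The standard
basis $\{y_{ij}\}$ of $\nog$ is indexed by squares, and $S=K[\nog^*]$ is the
polynomial algebra in the $y_{ij}$. We identify $f\in\nog^*$ with the strictly
lower triangular matrix with entries $f_{ij}=f(y_{ij})$; this is the transpose
of the matrix used in \cite{P1}.

Let $E$ be the identity matrix, $E_{ij}$ the matrix units and $U$ the group of
upper unitriangular matrices. Denote by $X_-$ the strictly lower triangular
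part of a matrix $X$, and write $X\equiv X'$ if $X_-=X'_-$. This relation is
preserved by left and right multiplication by upper triangular matrices. The
coadjoint orbit of $f$ is $\Omega(f)=\{(ufu^{-1})_-:u\in U\}$. Thus
\begin{equation}\label{lin}
g\in\Omega(f)\quad\Longleftrightarrow\quad gu\equiv uf\ \mbox{ for some }u\in U.
\end{equation}
The defining ideal $\IC(\Omega(f))\subset S$ consists of the polynomials
vanishing on the orbit. Let $\Phi$ be the strictly lower triangular matrix
with entries $y_{ij}$. The {\it characteristic matrix} is
$\Phi(\tau)=E+\tau\Phi$. Its minor with rows $I$ and columns $J$ is denoted by
$M_I^J(\tau)$. The coefficient of $\tau^d$ in this minor is a homogeneous
polynomial of degree $d$.

A {\it rook placement} is a set $D$ of squares, called rooks, lying in
distinct rows and distinct columns. Let $X_D$ be the set of those
$f\in\nog^*$ whose nonzero entries occupy exactly the squares of $D$. A {\it
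zigzag} of length $l\gee1$ is a sequence
$$c_0<c_1<\ldots<c_l,\qquad (c_{k+2},c_k)\in D\quad(0\lee k\lee l-2),$$
that cannot be prolonged at either end. These are the maximal crossings
familiar from supercharacter theory \cite{Ma}. The squares of the zigzag are
$(c_{k+1},c_k)$, $0\lee k<l$. A prolongation by one term at a given end is
unique when it exists, so each square belongs to exactly one zigzag. We call a
square {\it terminal} if it is the last square of a zigzag of odd length. Each
rook forms a zigzag of length one and is therefore terminal.

\head{Definition 1.1} Let $\gamma=(b_r,a_r)$ be a terminal square with zigzag
$$a_0<b_0<a_1<b_1<\ldots<a_r<b_r.$$
The {\it weight} of a rook $(i,j)$ is the number of $k\in\{0,\ldots,r\}$ such
that $j\lee a_k$ and $b_k\lee i$. Let $D_\gamma$ be the set of rooks of
positive weight other than $\gamma$, and put
$$W=\{v:\ b_{k-1}\lee v\lee a_k\mbox{ for some }1\lee k\lee r\}.$$
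Regard $D_\gamma$ as the set of edges of a graph on $\{1,\ldots,n\}$. Let $T$
be the union of those components, single vertices included, that lie in $W$
and have no edge of weight greater than one. Put
$$I=\mathrm{rows}(D_\gamma)\cup T\cup\{b_0\},\qquad
J=\mathrm{columns}(D_\gamma)\cup T\cup\{a_r\}.$$
We shall see that $|I|=|J|$. Define $Q_\gamma$ to be the coefficient of
$\tau^{|I|-|T|-r}$ in $M_I^J(\tau)$.

\head{Theorem 1.2} {\it Let $D$ be any rook placement and $f\in X_D$. The
ideal $\IC(\Omega(f))$ is generated by $Q_\gamma-Q_\gamma(f)$ for
$\gamma\in D$, together with $Q_\gamma$ for the terminal squares
$\gamma\notin D$. The nonterminal coordinates identify $\Omega(f)$ with an
affine space. In particular, the number of generators equals the codimension
of the orbit.}

\medskip
For $r=0$ the polynomial $Q_\gamma$ is one of Andr\'e's minors \cite{A}. For
an involution one always has $r\lee1$, and \cite{P1} uses only the first two
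coefficients of a minor. In general $r$ is unbounded and later coefficients
occur.

\head{Example} Let $n=6$ and $D=\{(3,1),(4,2),(5,3),(6,4)\}$. As in the
diagrams of \cite{P1}, we mark the rooks by $\otimes$ and the other terminal
squares by $\bullet$. Along each zigzag the remaining squares receive $+$ and
$-$ alternately.
$$\begin{array}{|c|c|c|c|c|c|}\hline
 & & & & &\phantom{+}\\ \hline
+& & & & &\\ \hline
\otimes&-& & & &\\ \hline
\bullet&\otimes&+& & &\\ \hline
\bullet&\bullet&\otimes&-& &\\ \hline
\bullet&\bullet&\bullet&\otimes&\bullet&\\ \hline
\end{array}$$
The square $(6,5)$ ends the zigzag $1<2<\ldots<6$. For it $r=2$,
$T=\emptyset$, $I=\{2,\ldots,6\}$ and $J=\{1,\ldots,5\}$. The ideal is
generated by the $y_{ij}$ with $i-j>2$, the $y_{ij}-f_{ij}$ with $i-j=2$, and
$$\pm Q_{6,5}=\sum_{1<j<i<6}y_{6i}y_{ij}y_{j1},$$
which is the third coefficient of $M_I^J(\tau)$.

\medskip
The next theorem shows that the conjecture fails even set-theoretically.

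\head{Theorem 1.3} {\it
{\rm 1)} Let $n\gee8$, and for $s\in K$ put
$$f_s=sE_{21}+E_{31}+E_{42}+E_{51}+E_{62}+E_{73}+E_{84}.$$
If $s\ne0$, then $f_s\notin\Omega(f_0)$. However, every coefficient of a minor
of $\Phi(\tau)$ that is constant on $\Omega(f_0)$ has the same value at $f_s$
as at $f_0$.

{\rm 2)} Let $d\gee2$ and $n\gee2d\cdot4^{d-1}$. There exist $f\in\nog^*$ and
distinct squares $\beta,\gamma$ such that $f+xE_\beta+yE_\gamma\in\Omega(f)$
if and only if $y=x^d$. Hence $\Omega(f)$ is not the zero set of any family of
polynomials of degree less than $d$ in each variable.}

\medskip
In characteristic zero the conjecture holds for $n\lee7$ by
\cite[Theorem 2.2, Corollary 2.4]{IP}, so the bound in 1) is sharp. By 2) with
$d=2$, for $n\gee16$ even linear combinations of coefficients of minors do not
suffice. We do not claim that the bound in 2) is sharp.

To treat all orbits we use a larger matrix. Order the squares by putting
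$(i,j)\prec(i',j')$ if $j<j'$, or if $j=j'$ and $i>i'$. Fix any $f\in\nog^*$.
Let $L(g)$ be the matrix of the linear map $Y\mapsto(gY-Yf)_-$ on strictly
upper triangular matrices $Y$. Its rows are indexed by the squares in the
order $\prec$, and its columns by the pairs $p<q$ in lexicographic order. The
entry of $L(\Phi)$ in row $(i,j)$ and column $(p,q)$ is
$\delta_{qj}y_{ip}-\delta_{ip}f_{qj}$.

Call a square {\it bound} if its row in $L(f)$ is a linear combination of the
preceding rows, and {\it free} otherwise. For a bound square $\gamma$, let
$R_\gamma$ be the set of free squares preceding it. In the submatrix of $L(f)$
formed by the rows preceding $\gamma$, let $C_\gamma$ be the set of columns
that are not linear combinations of preceding columns. Both sets have as many
elements as the rank of this submatrix. Append to $L(\Phi)$ the column with
entries $y_{ij}-f_{ij}$. Let $\Delta_\gamma$ be the minor of the resulting
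matrix on the rows $R_\gamma\cup\{\gamma\}$, the columns $C_\gamma$ and the
appended column.

\head{Theorem 1.4} {\it For every $f\in\nog^*$ the ideal $\IC(\Omega(f))$ is
generated by the minors $\Delta_\gamma$, where $\gamma$ runs over the bound
squares. Their number is the codimension of $\Omega(f)$, and their degrees are
at most $\dim\Omega(f)+1$.}

\head{Remark} Condition \eqref{lin} is a linear system in the entries of $u$,
so its solvability is unchanged by a field extension. Hence the equations of
Theorems 1.2 and 1.4 also cut out the orbits over a finite field.

\medskip
Finally, let $\mathrm{char}\,K\ne2$. Let $\Theta$ be a symmetric or skew
symmetric antidiagonal matrix with antidiagonal entries $\pm1$, and put
$X^\dagger=\Theta^{-1}X^t\Theta$. Then $N'=\{h\in N:h^\dagger h=E\}$ is a
maximal unipotent subgroup of an orthogonal or symplectic group. Restriction
of linear forms identifies $\{f\in\nog^*:f^\dagger=-f\}$ with the dual space
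$(\nog')^*$ of its Lie algebra.

\head{Corollary 1.5} {\it Let $f\in(\nog')^*$. The coadjoint $N'$-orbit of $f$
is $\Omega(f)\cap(\nog')^*$. Its defining ideal is generated by the
restrictions of the polynomials of Theorem 1.4. If $f\in X_D$ for a rook
placement $D$, it is also generated by the restrictions of the polynomials of
Theorem 1.2.}

\medskip
For elementary orbits in types $B$ and $D$, equations were found by Mukherjee
\cite{Mu}. The passage to the fixed points of an involution is a known device
for these groups; see \cite{AFN}.

In \S2 we give a criterion for a set of polynomials to generate the ideal of
an orbit, and prove Theorem 1.4 and Corollary 1.5. Theorem 1.2 is proved in
\S3 and Theorem 1.3 in \S4.

\section{Equations of an arbitrary orbit}

Fix $f\in\nog^*$ and put $\Omega=\Omega(f)$, $\IC=\IC(\Omega)$. The free
squares are the jump indices of Pukanszky's parametrization of orbits
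\cite{Pu}. Lemma 2.2 and Proposition 2.3 follow his idea; we prove them in a
form valid in every characteristic.

For ordered sets of equal size, $R\lee C$ means that for every $k$ the $k$th
element of $R$ does not exceed the $k$th element of $C$. The minor of an upper
unitriangular matrix with rows $R$ and columns $C$ vanishes unless $R\lee C$,
and equals $1$ if $R=C$.

\head{Lemma 2.1} {\it If $g\in\Omega$, then $L(g)=AL(f)B$ with $A$ lower
unitriangular and $B$ upper unitriangular. In particular, for every $k$ the
first $k$ rows of $L(g)$ and of $L(f)$ have the same rank.}

\head{Proof} Let $g\equiv vfv^{-1}$ with $v\in U$, and put $Y'=v^{-1}Y$. Then
$gY-Yf\equiv v(fY'-Y'f)$. Left multiplication by $v$ adds to the entry $(i,j)$
multiples of the entries $(i',j)$ with $i'>i$, and these squares precede
$(i,j)$. This gives $A$. The matrix $v^{-1}E_{pq}-E_{pq}$ is a combination of
the $E_{p'q}$ with $p'<p$. This gives $B$. $\Box$

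\head{Lemma 2.2} {\it Let $\gamma$ be free, $g\in\Omega$ and $t\in K$. There
is $g'\in\Omega$ with $g'_\beta=g_\beta$ for $\beta\prec\gamma$ and
$g'_\gamma=g_\gamma+t$.}

\head{Proof} By Lemma 2.1, the row $\gamma$ of $L(g)$ is independent of the
preceding rows. So there is a strictly upper triangular $Y$ such that $gY-Yf$
has zeros in the squares preceding $\gamma$ and the entry $t$ in $\gamma$.
Choose $v\in U$ with $gv\equiv vf$ and put $u=v-Y$. Then
$$ufu^{-1}=g+(uf-gu)u^{-1}\equiv g+(gY-Yf)u^{-1}.$$
Right multiplication by $u^{-1}$ adds to each column multiples of the columns
on its left. Hence $g'=(ufu^{-1})_-$ has the required entries. $\Box$

\medskip
Let $S_\gamma$ be the subalgebra of $S$ generated by the $y_\beta$ with
$\beta\prec\gamma$. Let $\IC_\gamma$ be the ideal of $S$ generated by
$\IC\cap S_\gamma$.

\head{Proposition 2.3} {\it Suppose that for every bound square $\gamma$ we
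are given $G_\gamma\in\IC$ such that
$$G_\gamma-(A_\gamma y_\gamma+B_\gamma)\in\IC_\gamma,\qquad
A_\gamma,B_\gamma\in S_\gamma,$$
where $A_\gamma$ is a nonzero constant on $\Omega$. Then the $G_\gamma$
generate $\IC$, and $\Omega$ is the graph of a polynomial map from the free
coordinates to the bound ones.}

\head{Proof} Let $c$ be the value of $A_\gamma$ on $\Omega$. Then
$A_\gamma-c\in\IC_\gamma$. So $H_\gamma=cy_\gamma+B_\gamma$ is congruent to
$G_\gamma$ modulo $\IC_\gamma$ and lies in $\IC$.

Let $\gamma$ be any square and $P\in\IC\cap S_\gamma[y_\gamma]$. If $\gamma$
is free, then by Lemma 2.2 all coefficients of $P$, as a polynomial in
$y_\gamma$, vanish on $\Omega$. Hence $P\in\IC_\gamma$. If $\gamma$ is bound,
the remainder of $P$ on division by $H_\gamma$ lies in $\IC\cap S_\gamma$.
Hence $P\in\IC_\gamma+SG_\gamma$. Induction along $\prec$ shows that the
$G_\gamma$ generate $\IC$.

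By Lemma 2.2 the free coordinates take arbitrary values on $\Omega$. The
equations $H_\gamma=0$ successively express the bound coordinates as
polynomials in them. $\Box$

\head{Proof of Theorem 1.4} Let $\gamma$ be bound and $g\in\Omega$. By
\eqref{lin} with $u=E+Y$, we have $g-f=-L(g)Y$. So at $g$ the appended column
is a combination of the other columns. By Lemma 2.1, the rows of $L(g)$ up to
and including $\gamma$ have rank $|R_\gamma|$. Therefore $\Delta_\gamma(g)=0$.

A row $\beta$ of $L(\Phi)$ has its entries in $S_\beta$. Hence
$\Delta_\gamma=A_\gamma y_\gamma+B_\gamma$ with
$A_\gamma,B_\gamma\in S_\gamma$, where $A_\gamma$ is the minor of $L(\Phi)$
with rows $R_\gamma$ and columns $C_\gamma$. We have $A_\gamma(f)\ne0$, since
a row basis and a column basis of a matrix meet in a nonsingular submatrix.

By Lemma 2.1 and the Cauchy--Binet formula, $A_\gamma(g)$ is a linear
combination of the minors of $L(f)$ with rows $R\lee R_\gamma$ and columns
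$C\lee C_\gamma$. The minor $A_\gamma(f)$ has coefficient $1$. If
$R\ne R_\gamma$, then for some $k$ the first $k$ rows of $R$ precede the $k$th
row of $R_\gamma$. They lie in the span of $k-1$ rows, so the minor vanishes.
The same argument applies to $C\ne C_\gamma$ in the submatrix of rows
preceding $\gamma$. Thus $A_\gamma(g)=A_\gamma(f)$, and Proposition 2.3
applies. Finally, $\deg\Delta_\gamma\lee|R_\gamma|+1\lee\dim\Omega+1$. $\Box$

\head{Proof of Corollary 1.5} The map $\dagger$ is an involutive
antiautomorphism that preserves upper and lower triangular matrices and
commutes with transposition. The $N'$-orbit $\Omega'$ of $f$ consists of the
$(ufu^{-1})_-$ with $u\in U$, $u^\dagger u=E$. It is contained in
$\Omega\cap(\nog')^*$.

Conversely, let $g^\dagger=-g$ and $gu\equiv uf$ with $u\in U$. Then
$u^\dagger g\equiv fu^\dagger$, so $z=u^\dagger u$ satisfies $zf\equiv fz$.
The upper triangular matrices with this property form an algebra. Since
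$\mathrm{char}\,K\ne2$, the binomial series defines $z^{-1/2}\in U$ as a
polynomial in $z$. For $u'=uz^{-1/2}$ we get $u'^\dagger u'=E$ and
$gu'\equiv u'f$. Hence $g\in\Omega'$.

The restrictions of generators of $\IC$ define the fixed point scheme of the
involution $g\mapsto-g^\dagger$ of the smooth variety $\Omega$. The fixed
point scheme of a finite group acting on a smooth variety is smooth if the
order of the group is invertible in the field \cite[Proposition 3.4]{E}. So
our scheme is reduced. By the argument above, its points over $\overline K$
form one orbit of $N'(\overline K)$. The set $\Omega'$ is dense in this orbit,
because the Cayley transform identifies $N'$ with an affine space and $K$ is
infinite. Hence the restrictions generate the ideal of $\Omega'$. $\Box$

\section{Defining ideal of an orbit associated with a rook placement}

Let $f\in X_D$; we keep the notation of \S2. The proof of Theorem 1.2 has
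three steps:\\
1) the bound squares are the terminal ones (Lemma 3.1);\\
2) after the rows and columns of the characteristic matrix are rescaled by
powers of $\tau$, the lowest coefficients of its minors can be computed on the
whole orbit (Lemmas 3.2--3.4);\\
3) the polynomials $Q_\gamma$ satisfy the hypothesis of Proposition 2.3.

\head{Lemma 3.1} {\it A square is bound if and only if it is terminal.}

\head{Proof} Take a zigzag $c_0<\ldots<c_l$. Put $Y_k=Y_{c_kc_{k+1}}$ for
$0\lee k<l$, and $Y_{-1}=Y_l=0$. The row $(c_{k+1},c_k)$ of $L(f)$ is the
linear form
$$\lambda_k=(fY-Yf)_{c_{k+1}c_k}=\alpha_kY_{k-1}+\beta_kY_{k+1},
\qquad\alpha_k,\beta_k\ne0.$$
These rows come in the order $\lambda_0,\ldots,\lambda_{l-1}$, and different
zigzags involve disjoint sets of variables. For $k<l-1$ the variable $Y_{k+1}$
occurs in $\lambda_k$ and in no earlier row, so the square is free.

If $l=2r+1$, then the $r+1$ forms $\lambda_0,\lambda_2,\ldots,\lambda_{2r}$
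involve only $r$ variables. So the last square is bound. If $l$ is even, then
$\lambda_1,\lambda_3,\ldots,\lambda_{l-1}$ form a nonsingular triangular
system in $Y_0,Y_2,\ldots,Y_{l-2}$, and these variables occur in no other row.
So the last square is free. $\Box$

\medskip
Until the end of Lemma 3.4 we fix a terminal square
$\gamma=(b_r,a_r)\notin D$ and use the notation of Definition 1.1. Put
$$\rho(v)=|\{k:b_k\lee v\}|,\qquad\kappa(v)=|\{k:a_k<v\}|.$$
Both functions are nondecreasing and $\kappa\gee\rho$. For $b_0\lee v\lee a_r$
we have $\kappa(v)=\rho(v)$ exactly when $v\in W$. The weight of a rook
$(i,j)$ equals $\max(0,\rho(i)-\kappa(j))$.

For an $n\times n$ matrix $X$, let $\wt X$ be the matrix with entries
$$\wt X_{ij}=\tau^{\kappa(j)-\rho(i)}(\delta_{ij}+\tau X_{ij}),
\qquad i\gee b_0,\quad j\lee a_r.$$
Every rook of positive weight $w$ lies in this corner, and its entry in
$\wt f$ is $\tau^{1-w}f_{ij}$. Call a rook {\it heavy} if $w\gee2$, and let
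$e$ be the sum of $w-1$ over the heavy rooks. Denote by $\ell_R^C\in S$ the
coefficient of $\tau^{-e}$ in the minor of $\wt\Phi$ with rows $R$ and columns
$C$. It is one of the coefficients of $M_R^C(\tau)$.

We define a bipartite graph $\Gamma$. Its vertices are the rows $i\gee b_0$
and the columns $j\lee a_r$ that contain no heavy rook. Each rook of weight
one gives an edge from its column to its row. Each $v\in W$ gives a {\it
diagonal} edge from row $v$ to column $v$, provided that both are vertices.
The two kinds of edges alternate along a path, and the index increases along
each rook edge. So every component of $\Gamma$ is a directed path, possibly a
single vertex.

\head{Lemma 3.2} {\it
{\rm 1)} For $g\in\Omega$, no minor of $\wt g$ contains a power of $\tau$
below $\tau^{-e}$.

{\rm 2)} We have $\ell_R^C(f)\ne0$ if and only if $R$ and $C$ contain the rows
and columns of all heavy rooks and their other elements are the vertices of a
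matching in $\Gamma$.

{\rm 3)} For $g\in\Omega$ there are upper unitriangular matrices $p,q$ over
$K$ such that
\begin{equation}\label{CB}
\ell_R^C(g)=\sum_{R',C'}p_R^{R'}\,\ell_{R'}^{C'}(f)\,q_{C'}^{C},
\end{equation}
where $p_R^{R'}$ and $q_{C'}^C$ denote minors. The column $b_r$ of $p$ is zero
off the diagonal.}

\head{Proof} Write $g=u(f+Z)u^{-1}$ with $u\in U$ and $Z$ upper triangular.
Since $\kappa(j)\gee\rho(i)$ for $i\lee j$, the matrix $Z$ contributes only
positive powers of $\tau$ to $\wt{f+Z}$. In this matrix negative powers occur
only at the heavy rooks. Constant terms occur only at the rooks of weight one
and at the places $(v,v)$ with $v\in W$.

Consequently no minor of $\wt{f+Z}$ contains a power below $\tau^{-e}$. A term
with $\tau^{-e}$ must use all heavy rooks, and its other factors form a
matching in $\Gamma$. So the coefficient of $\tau^{-e}$ does not depend on
$Z$. A forest has at most one matching with a given set of vertices, so no
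cancellation occurs. This proves 2).

Next, $E+\tau g=u(E+\tau(f+Z))u^{-1}$ and $u$ is upper triangular. Therefore
$\wt g=p(\tau)\,\wt{f+Z}\,q(\tau)$, where
$$p(\tau)_{ii'}=u_{ii'}\tau^{\rho(i')-\rho(i)}\quad(i,i'\gee b_0),\qquad
q(\tau)_{j'j}=(u^{-1})_{j'j}\tau^{\kappa(j)-\kappa(j')}\quad(j',j\lee a_r).$$
As $\rho$ and $\kappa$ are nondecreasing, these are upper unitriangular
matrices over $K[\tau]$. The Cauchy--Binet formula gives 1), and it gives
\eqref{CB} with $p=p(0)$, $q=q(0)$. The last assertion holds because
$\rho(i)<\rho(b_r)$ for $i<b_r$. $\Box$

\medskip
A maximum matching of $\Gamma$ covers every component with an even number of
vertices. In each other component it misses exactly one vertex. This vertex is
a row if both ends of the component are rows, and a column if both ends are
columns. Any vertex of the appropriate kind may be the missed one.

\head{Lemma 3.3} {\it The following paths are components of $\Gamma$:
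\begin{align*}
\Gamma_a:&\quad\mathrm{col}\,a_0\to\mathrm{row}\,a_1\to\mathrm{col}\,a_1\to
\ldots\to\mathrm{row}\,a_r\to\mathrm{col}\,a_r,\\
\Gamma_b:&\quad\mathrm{row}\,b_0\to\mathrm{col}\,b_0\to\mathrm{row}\,b_1\to
\ldots\to\mathrm{col}\,b_{r-1}\to\mathrm{row}\,b_r.
\end{align*}
Let $\mu$ be the maximum matching that misses the last vertex of every
component with two column ends and the first vertex of every component with
two row ends. Then $\mu$ and the heavy rooks together occupy exactly the rows
$I\setminus\{b_0\}$ and the columns $J\setminus\{a_r\}$. The matching $\mu$
has $|T|$ diagonal edges.}

\head{Proof} The rooks $(a_{k+1},a_k)$ and $(b_{k+1},b_k)$ have weight one.
The numbers $a_1,\ldots,a_r,b_0,\ldots,b_{r-1}$ lie in $W$, whereas $a_0$ and
$b_r$ do not. A rook of positive weight in column $a_r$ would lie in a row
$i\gee b_r$. The case $i>b_r$ would prolong the zigzag, and $i=b_r$ would mean
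$\gamma\in D$. So there is no such rook. Likewise, a rook of positive weight
in row $b_0$ could only be $(b_0,a_0)$. This square is $\gamma$ if $r=0$, and
shares a column with the rook $(a_1,a_0)$ if $r\gee1$. So there is no such
rook either. This proves the first claim.

On a component that begins with a row and ends with a column, $\mu$ consists
of the diagonal edges. On every other component it consists of the rook edges.
A component of the first kind has the form
$$\mathrm{row}\,v_1\to\mathrm{col}\,v_1\to\ldots\to\mathrm{row}\,v_s\to
\mathrm{col}\,v_s.$$
Here all $v_k$ lie in $W$, the rooks $(v_{k+1},v_k)$ have weight one, and
neither row $v_1$ nor column $v_s$ meets $D_\gamma$. These conditions say
precisely that $\{v_1,\ldots,v_s\}$ is one of the components making up $T$.
Hence the occupied rows are $\mathrm{rows}(D_\gamma)\cup T$ and the occupied
columns are $\mathrm{columns}(D_\gamma)\cup T$. Row $b_0$ and column $a_r$ are
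missed by $\mu$. $\Box$

\medskip
In particular $|I|=|J|$. Put $m=|I|-1$, $I_0=I\setminus\{b_r\}$ and
$J_0=J\setminus\{a_r\}$.

\head{Lemma 3.4} {\it The polynomial $\ell_I^J$ vanishes on $\Omega$. The
polynomial $\ell_{I_0}^{J_0}$ is a nonzero constant on $\Omega$ and has degree
$m-|T|-r$.}

\head{Proof} By Lemma 3.3, a maximum matching and the heavy rooks occupy $m$
rows. By Lemma 3.2, $\ell_R^C(f)=0$ whenever $|R|=m+1$. Now \eqref{CB} gives
the first claim.

Change $\mu$ on $\Gamma_b$ so that it misses row $b_r$ instead of row $b_0$.
The new matching has $|T|+r$ diagonal edges, and with the heavy rooks it
occupies $I_0$ and $J_0$. Hence $\ell_{I_0}^{J_0}(f)\ne0$, and
$\ell_{I_0}^{J_0}$ has degree $m-|T|-r$.

Consider a nonzero term of \eqref{CB} for $R=I_0$, $C=J_0$. Then $R'\gee I_0$,
$C'\lee J_0$, and the pair $R',C'$ comes from a maximum matching.

In each component with two column ends, $J_0$ omits the largest column. So the
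sum of the elements of $C'$ is at least that of $J_0$. Together with
$C'\lee J_0$ this forces $C'=J_0$.

Since $b_r\notin I_0$ and the column $b_r$ of $p$ is zero off the diagonal, we
have $b_r\notin R'$. Thus $R'$ and $I_0$ agree on $\Gamma_b$. In every other
component with two row ends, $I_0$ omits the smallest row. So the sum of the
elements of $R'$ is at most that of $I_0$. Together with $R'\gee I_0$ this
forces $R'=I_0$. Therefore
$\ell_{I_0}^{J_0}(g)=\ell_{I_0}^{J_0}(f)$ for all $g\in\Omega$. $\Box$

\head{Proof of Theorem 1.2} By Lemma 3.1 it suffices to check the hypothesis
of Proposition 2.3 for every terminal square $\gamma$.

\head{Case 1} $\gamma\notin D$. The entry of $\wt\Phi$ in column $a_r$ and row
$i$ equals $y_{i,a_r}$ for $i\gee b_r$ and $\tau y_{i,a_r}$ for $a_r<i<b_r$.
It equals $1$ for $i=a_r$ and $0$ for $i<a_r$. Expand the minor with rows $I$
and columns $J$ along this column and take the coefficient of $\tau^{-e}$. All
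cofactors have their coefficients in $S_\gamma$.

The row $b_r$ contributes $\pm y_\gamma\ell_{I_0}^{J_0}$. The rows $i>b_r$ and
$i=a_r$ contribute elements of $S_\gamma$. A row with $a_r<i<b_r$ contributes
$y_{i,a_r}$ times the coefficient of $\tau^{-e-1}$ in a cofactor. By
Lemma 3.2(1) this coefficient lies in $\IC\cap S_\gamma$. Thus, for some
$B_\gamma\in S_\gamma$,
$$\ell_I^J-(\pm\ell_{I_0}^{J_0}\,y_\gamma+B_\gamma)\in\IC_\gamma.$$
By Lemma 3.4, $\ell_I^J$ satisfies the hypothesis of Proposition 2.3. It is a
coefficient of $M_I^J(\tau)$ in which $y_\gamma$ is multiplied by
$\pm\ell_{I_0}^{J_0}$. So its degree is $|I|-|T|-r$, and $\ell_I^J=Q_\gamma$.

\head{Case 2} $\gamma\in D$. Then $r=0$ and $T=\emptyset$. The polynomial
$Q_\gamma$ is the minor of $\Phi$ on the rows and columns of all rooks in the
corner $i\gee b_0$, $j\lee a_0$. For $g\in\Omega$, this corner of $g$ is
obtained from that of $f$ by left and right multiplication by unitriangular
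matrices. In the corner of $f$, the minor $Q_\gamma(f)$ is the only nonzero
minor of order $|I|$. The Cauchy--Binet formula gives
$Q_\gamma(g)=Q_\gamma(f)$.

The same argument for the corner $i\gee b_0$, $j<a_0$ shows that the cofactor
$A_\gamma$ of $y_\gamma$ is a nonzero constant on $\Omega$. All other
variables in $Q_\gamma$ precede $y_\gamma$. So
$Q_\gamma-Q_\gamma(f)=A_\gamma y_\gamma+B_\gamma$ has the required form.
$\Box$

\section{Orbits not defined by coefficients of minors}

By \eqref{lin}, the relation $g\in\Omega(f)$ is unchanged when zero rows and
columns are added at the bottom and on the right of both matrices. For
strictly lower triangular $m\times m$ matrices $A,B$ and an upper
unitriangular $V$, put
$$[A,B,V]=\begin{pmatrix}A&0\\V&B\end{pmatrix}.$$
The following lemma is an orbit counterpart of a special case of Marberg's
reduction of supercharacters to crossing algebras \cite{Ma}.

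\head{Lemma 4.1} {\it The matrix $[A,B,V]$ lies in $\Omega([C,0,E])$ if and
only if $(A+V^{-1}BV)_-$ lies in $\Omega(C)$.}

\head{Proof} For $u=\begin{pmatrix}u_1&w\\0&u_2\end{pmatrix}$, condition
\eqref{lin} reads
$$u_2=Vu_1,\qquad Au_1\equiv u_1C+w,\qquad Vw+Bu_2\equiv0.$$
The last relation means $w\equiv-V^{-1}BVu_1$. Eliminating $u_2$ and $w$
leaves $(A+V^{-1}BV)u_1\equiv u_1C$. $\Box$

\head{Proof of Theorem 1.3, 1)} Consider the matrices
$$g=[\,sE_{21}+\alpha E_{31}+\beta E_{43}+E_{42},\ \
\alpha'E_{31}+\beta'E_{43},\ \ E\,]$$
with blocks of size $4$, completed by zeros if $n>8$. The variables
$s,\alpha,\beta,\alpha',\beta'$ are the values of
$y_{21},y_{31},y_{43},y_{75},y_{87}$ respectively. The coordinates
$y_{42},y_{51},y_{62},y_{73},y_{84}$ equal $1$, and all others vanish.

By Theorem 1.2, the orbit of $E_{31}+E_{42}$ for $n=4$ is given by
$$y_{41}=0,\qquad y_{31}=y_{42}=1,\qquad y_{42}y_{21}+y_{43}y_{31}=0.$$
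By Lemma 4.1,
\begin{equation}\label{sec}
g\in\Omega(f_0)\quad\Longleftrightarrow\quad
\alpha+\alpha'=1,\quad s+\beta+\beta'=0.
\end{equation}
In particular $f_s\notin\Omega(f_0)$ for $s\ne0$.

Let $P$ be a coefficient of a minor $M_I^J(\tau)$. Every monomial of $P$ has
at most one factor from each row and each column. For a monomial, let $w_k$ be
the number of its factors in row $k$ minus the number in column $k$. Then
$w_k=|I\cap\{k\}|-|J\cap\{k\}|$ is the same for all monomials of $P$.

Suppose that $P$ is constant on $\Omega(f_0)$. Write $P(g)=p_0+sp_1$ with
$p_0,p_1\in K[\alpha,\alpha',\beta,\beta']$. Since $y_{21}$ and $y_{31}$ share
a column, $p_1$ does not involve $\alpha$. Hence $P(f_s)-P(f_0)=sc$, where $c$
is the constant term of $p_1$. Assume that $c\ne0$.

Since $w_3+w_7$ is constant, $P(g)$ is homogeneous for the grading
$$\deg s=0,\qquad\deg\alpha=\deg\alpha'=1,\qquad\deg\beta=\deg\beta'=-1.$$
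It contains the monomial $s$, so its degree is zero. Therefore
$$p_0-P(f_0)-(\alpha+\alpha')(\beta+\beta')p_1$$
is also homogeneous of degree zero. By \eqref{sec} it vanishes when
$\alpha+\alpha'=1$. By homogeneity it vanishes whenever $\alpha+\alpha'\ne0$,
and so it is the zero polynomial.

It follows that $p_0$ contains both $\alpha\beta'$ and $\alpha'\beta$ with
coefficient $c$. Thus $P$ contains monomials $y_{31}y_{87}M_1$ and
$y_{75}y_{43}M_2$, where $M_1$ and $M_2$ are square-free monomials in
$y_{42},y_{51},y_{62},y_{73},y_{84}$. The first has $w_7\lee0$ and the second
has $w_7\gee1$. This contradiction shows that $c=0$. $\Box$

\head{Proof of Theorem 1.3, 2)} Call a family $g(x,y)=f+xR+yE_\gamma$ of
strictly lower triangular matrices a {\it $k$-plane} if $R$ has exactly $k$
nonzero entries and
$$g(x,y)\in\Omega(f)\quad\Longleftrightarrow\quad y=x^d.$$

We first construct a $d$-plane of size $2d$. The $d\times d$ matrix
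$$H=E-x(E_{12}+E_{23}+\ldots+E_{d-1,d}+E_{d1})+yE_{dd}$$
has leading principal minors $1,\ldots,1,\,1+y-x^d$. Let $g(x,y)$ have as its
lower left block the matrix $H$ with the rows reversed, and zeros elsewhere.
By \eqref{lin}, $g(x,y)\in\Omega(g(0,0))$ if and only if $H$ is the product of
a lower and an upper unitriangular matrix. This means that all leading
principal minors of $H$ equal $1$, that is, $y=x^d$.

Next, from a $k$-plane $g$ of size $m$ with $k\gee2$ we construct a
$(k-1)$-plane of size $4m$. Let $R_1$ consist of one nonzero entry of $R$. By
Lemma 4.1,
$$g_1=[\,g-xR_1,\ xR_1,\ E\,]$$
is a $k$-plane of size $2m$. The coefficient of $x$ in $g_1$ has nonzero
entries in both diagonal blocks. So it has nonzero entries $\varepsilon_1$ at
$(p,j)$ and $\varepsilon_2$ at $(i,q)$ with $j<p<q<i$. Put
$$V=E+xE_{pq},\qquad B=\varepsilon_2E_{ip}-\varepsilon_1E_{qj}.$$
Then $V^{-1}BV=B+x(\varepsilon_1E_{pj}+\varepsilon_2E_{iq})$. By Lemma 4.1,
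the matrix
$$g_2=[\,g_1-V^{-1}BV,\ B,\ V\,]$$
lies in $\Omega([g_1(0,0),0,E])$ if and only if $y=x^d$. In particular this is
the orbit of $g_2(0,0)$. Two entries of the coefficient of $x$ have been
replaced by a single entry $1$, so $g_2$ is a $(k-1)$-plane.

After $d-1$ steps we obtain a $1$-plane $f+xE_\beta+yE_\gamma$ of size
$2d\cdot4^{d-1}$, which we complete by zeros to size $n$. The squares $\beta$
and $\gamma$ are distinct, since the condition $y=x^d$ is not a condition on
$x+y$. If a polynomial vanishes on $\Omega(f)$, then its restriction to this
plane is divisible by $y-x^d$. If its degree in $y_\beta$ is less than $d$,
the restriction is zero. So such polynomials cannot cut out $\Omega(f)$.
$\Box$

\end{document}
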